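# Minimax posterior contraction for sparse canonical directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two Gaussian vectors, whose dimensions may far exceed the sample size and whose covariance matrices are well conditioned but otherwise arbitrary, are correlated through $r$ pairs of sparse canonical directions. A prior on the joint covariance matrix is constructed whose ordinary posterior recovers these directions at the minimax rate, even when the joint law cannot be estimated consistently. The rate for each of the two sets of directions involves only its own dimension and sparsity. The prior uses neither the sparsity levels nor the size of the correlations, and the sample is not split. The rate is exact when the canonical correlations are comparable and the dimension exceeds the sparsity by a factor $\log n$. Otherwise it is within a logarithmic factor of optimal.

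## 1. Introduction

The general theory of posterior contraction of Ghosal, Ghosh and van der Vaart [10] measures error by the Hellinger distance between laws of the observations. Giné and Nickl [11] reached other losses by changing the construction of the tests. A linear estimator is compared with the null hypothesis, its concentration around its mean controls both error probabilities, and the alternatives are only required to have small bias. Ray [16] carried this method over to Gaussian inverse problems, and Hoffmann, Rousseau and Schmidt-Hieber [12] identified limits of testing arguments for general losses. The recent survey of Maleki et al. [14, Section 6.4] lists contraction in such nonintrinsic losses as a major open problem in high-dimensional statistics. Its first example is the recovery of canonical vectors, which is the subject of this article.

Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent centered Gaussian vectors in $\mathbb R^p\times\mathbb R^m$. In the canonical pair model [4, 6, 7], the blocks of their covariance matrix $\Sigma$ satisfy
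$$
\Sigma_{xy}=\Sigma_xU\Lambda V^T\Sigma_y,\qquad U^T\Sigma_xU=V^T\Sigma_yV=I_r, \tag{1}
$$
where $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_r)$ with $\lambda_1\ge\dots\ge\lambda_r\ge\lambda$, and where $U$ and $V$ have at most $s_u$ and $s_v$ nonzero rows. Gao, Ma, Ren and Zhou [6] found the minimax rate for estimating $U$ and $V$ jointly. Gao, Ma and Zhou [7] showed that the minimax squared error for $U$ alone is
$$
\frac{s_u\{r+\log(ep/s_u)\}}{n\lambda^2}, \tag{2}
$$
provided that (2) and its analogue for $V$ are small. Their optimal estimator splits the sample and requires knowledge of $s_u$ and $s_v$, and their adaptive version needs a larger sample. Separate rates without sparsity were obtained by Cai and Zhang [1].

Bayesian canonical correlation analysis is well established in practice [13], but we know of no posterior distribution that has been shown to attain (2), or even the joint rate. The closest result is due to Zhu and Atchadé [17]. They replace the likelihood by an exponentiated Rayleigh quotient and obtain a joint rate for the first canonical pair. The results of Gao and Zhou [9] on sparse principal components concern a model in which the whole covariance matrix can be estimated.

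There are two obstacles. First, $\Sigma_x$ has about $p^2/2$ free entries, so that for $p^2\gg n$ there is no Hellinger contraction from which to start. Second, even for known $\Sigma_x$ and $\Sigma_y$, the Hellinger rate involves the sum of the complexities of $U$ and $V$, whereas (2) involves only the first.

We remove the first obstacle through the choice of prior. A hyper inverse Wishart law in the sense of Dawid and Lauritzen [5], attached to a random pair of sparse subspaces, allows $\Sigma_x$ and $\Sigma_y$ to be integrated out exactly. For the second we use the idea of [11]. We condition on all the $Y_i$ and on the true canonical variates of the $X_i$, and show that the remaining likelihood is close to that of a Gaussian shift. The shift depends on both subspaces. However, a projection whose rank depends only on the first subspace estimates it with small relative bias, uniformly in the second. Tests built from this projection give (2).

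As in [7], the rank $r$ is known, although it may grow with $n$, and the model (1) is assumed to hold exactly. Our bound exceeds (2) by logarithmic terms if the canonical correlations are of very different sizes or if $p<s_u\log n$. We do not know whether a modification of the prior removes these terms, and we make no claim about the cost of sampling from the posterior.

## 2. Main results

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, so that $|A|$ is the Frobenius norm of a matrix $A$. Its operator norm is $\|A\|$, its column space is $\operatorname{ran}A$, and $S(A)$ is the set of indices of its nonzero rows. The data matrices $\mathbf X$ and $\mathbf Y$ have rows $X_i^T$ and $Y_i^T$, and $n\ge3$.

### 2.1. Parameter spaces and loss

**Definition 1.** Let $r\le s_u\le p$, $r\le s_v\le m$, $M>1$, $0<\lambda\le1-1/M$ and $1\le\kappa\le1/\lambda$. The class $\mathcal F$ consists of all covariance matrices satisfying (1) such that

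(a) $U$ and $V$ have at most $s_u$ and $s_v$ nonzero rows;

(b) the eigenvalues of $\Sigma_x$ and $\Sigma_y$ lie in $[1/M,M]$;

(c) $\lambda\le\lambda_r\le\lambda_1\le\min(\kappa\lambda,1-1/M)$.

A bounded $\kappa$ is assumed in [6], while $\kappa=1/\lambda$ gives the class of [7]. True values carry the subscript $0$. We use the prediction loss of [7],
$$
L(U,U_0)=\min_{O^TO=I_r}\big|\Sigma_{0x}^{1/2}(UO-U_0)\big|^2,
$$
and its analogue for $V$.

**Remark 1.** Suppose $r\le\min(s_u,s_v)/2$. By Theorem 3.2 in [7], every estimator has, for some $\Sigma_0\in\mathcal F$ and with probability bounded away from zero, loss at least a constant times the minimum of $1$ and (2). The alternatives in that lower bound have $\Lambda=\lambda I$, so it holds for every $\kappa\ge1$. We use it only as a benchmark.

### 2.2. Hyper inverse Wishart priors on sparse subspaces

The prior first selects matrices $A\in\mathbb R^{p\times r}$ and $B\in\mathbb R^{m\times r}$ that span the canonical subspaces. For $1\le k\le p$ set
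$$
D_x(k)=k\{r+\log(ep/k)+\log\log n\},
$$
and define $D_y$ with $m$ in place of $p$. Let $\gamma$ be the law of a vector in $\mathbb R^r$ with uniform direction and an independent length whose logarithm is uniform on $[-\log n,\log2]$. For $S\subset\{1,\dots,p\}$, let $\gamma_S$ be the law of a matrix whose rows are independent with law $\gamma$ on $S$ and zero off $S$. Given constants $b,c_0>0$, define the probability measure
$$
\pi_x(dA)\ \propto\ 1\{\tfrac14I\preceq A^TA\preceq4I\}\sum_{S\ne\emptyset:\ D_x(\#S)\le c_0n}e^{-bD_x(\#S)}\,\gamma_S(dA), \tag{3}
$$
and define $\pi_y(dB)$ likewise. The weights are complexity penalties of the kind used in [8]. The scale-free law $\gamma$ avoids the cost of order $r\log n$ per row that a slab with bounded density would incur.

Write $IW_q(\Psi)$ for the law of a $q\times q$ matrix whose inverse is Wishart with $q$ degrees of freedom and scale matrix $\Psi^{-1}$.

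**Definition 2.** Draw $(A,B)\sim\pi_x\otimes\pi_y$ and then, independently,
$$
\Gamma\sim IW_{2r}\big(\operatorname{diag}(A^TA,B^TB)\big),\qquad \tilde\Sigma_x\sim IW_p(I),\qquad \tilde\Sigma_y\sim IW_m(I).
$$
Let $(X,Y)$ be the centered Gaussian vector with the following two properties. The pair $(A^TX,B^TY)$ has covariance $\Gamma$. Given this pair, $X$ and $Y$ are independent, $X$ has the conditional law of $N(0,\tilde\Sigma_x)$ given $A^TX$, and $Y$ has that of $N(0,\tilde\Sigma_y)$ given $B^TY$. The prior $\Pi$ is the law of the covariance matrix $\Sigma$ of $(X,Y)$.

In terms of the $r\times r$ blocks of $\Gamma$ we have $A^T\Sigma_xA=\Gamma_{11}$, $B^T\Sigma_yB=\Gamma_{22}$ and $\Sigma_{xy}=\Sigma_xA\Gamma_{11}^{-1}\Gamma_{12}\Gamma_{22}^{-1}B^T\Sigma_y$. If $O_1\Lambda O_2^T$ is a singular value decomposition of $\Gamma_{11}^{-1/2}\Gamma_{12}\Gamma_{22}^{-1/2}$, then (1) holds with
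$$
U=A\Gamma_{11}^{-1/2}O_1,\qquad V=B\Gamma_{22}^{-1/2}O_2. \tag{4}
$$
The posterior $\Pi(\cdot\mid\mathbf X,\mathbf Y)$ is formed by Bayes' rule from the full Gaussian likelihood. For an $n\times q$ matrix $\mathbf Z$ put
$$
w(\mathbf Z;\Psi)=(\det\Psi)^{q/2}\det(\Psi+\mathbf Z^T\mathbf Z)^{-(n+q)/2}.
$$

**Proposition 1.** *Under $\Pi$ we have $\Sigma_x\sim IW_p(I)$ and $\Sigma_y\sim IW_m(I)$. The posterior density of $(A,B)$ with respect to $\pi_x\otimes\pi_y$ is proportional to*
$$
\frac{w\big([\mathbf XA,\mathbf YB];\operatorname{diag}(A^TA,B^TB)\big)}{w(\mathbf XA;A^TA)\,w(\mathbf YB;B^TB)}. \tag{5}
$$
*Given $(A,B)$ and the data, $\Gamma_{11}^{-1}$ is Wishart with $n+r$ degrees of freedom and scale matrix $\{A^T(I+\mathbf X^T\mathbf X)A\}^{-1}$.*

### 2.3. Sharp rates for the canonical directions

Set
$$
\varepsilon_u^2=\frac{s_u\{r\log(e\kappa)+\log(ep/s_u)+\log\log n\}}{n\lambda^2},
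$$
and define $\varepsilon_v^2$ with $(s_v,m)$ in place of $(s_u,p)$.

**Theorem 1.** *There are absolute constants $b_0,c_0>0$ with the following property. Let $\Pi$ be the prior of Definition 2 with this $c_0$ and any $b\ge b_0$. There exist $c,C>0$, depending only on $M$ and $b$, such that if $\varepsilon_u^2+\varepsilon_v^2\le c$, then*
$$
\sup_{\Sigma_0\in\mathcal F}\mathbb E_{\Sigma_0}\Pi\big(L(U,U_0)>C\varepsilon_u^2\mid\mathbf X,\mathbf Y\big)\le8e^{-D_x(s_u)},
$$
$$
\sup_{\Sigma_0\in\mathcal F}\mathbb E_{\Sigma_0}\Pi\big(L(V,V_0)>C\varepsilon_v^2\mid\mathbf X,\mathbf Y\big)\le8e^{-D_y(s_v)}.
$$

Both bounds tend to zero as $n\to\infty$. The prior does not depend on $s_u$, $s_v$, $\lambda$, $\kappa$ or $M$.

**Remark 2.** If $\kappa$ is bounded and $p\ge s_u\log n$, then $\varepsilon_u^2$ has the order (2) for every $r$. If also $m\ge s_v\log n$, the sample size condition is that of [7]. Since $\kappa\le1/\lambda\le\sqrt n$ under the hypothesis of the theorem, no restriction on $\kappa$ is needed to obtain (2) when $r$ is bounded and $p\ge s_un^a$ for a fixed $a>0$. In all cases $\varepsilon_u^2$ is within a factor of order $\log n$ of (2).

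## 3. A general contraction theorem for approximate Gaussian shifts

The next result is a Gaussian version of the argument of [11]; see also [16]. For our application the bias is bounded relative to the size of the shift, and the likelihood is only specified up to a remainder that may depend on the data.

Let $\mathbb H$ be a Euclidean space, and let $g\sim N(\mu,I)$ in $\mathbb H$ under $\mathbb P_\mu$. Let $\Theta$ be a measurable space with a nonzero finite measure $\varpi$, a finite measurable partition $\{\Theta_S\}$ and a measurable map $\mu:\Theta\to\mathbb H$. For every $S$ let $K_S$ be an orthogonal projection in $\mathbb H$, and let $D_S\ge\operatorname{rank}K_S$ satisfy $\sum_Se^{-D_S}\le1$. Write $D$ for the function equal to $D_S$ on $\Theta_S$.

**Theorem 2.** *Let $x>0$, and assume that*

*(i) $|K_S\mu-\mu|\le|\mu|/2$ on $\Theta_S$, for every $S$;*

*(ii) $\int e^{4D-|\mu|^2/16}\,d\varpi\le e^x\,\varpi(|\mu|^2\le x)$.*

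*Then the following holds on an event of $\mathbb P_0$-probability at least $1-3e^{-x}$. For every measurable $\rho:\Theta\to\mathbb R$ with $|\rho|\le|\mu|^2/16+x$, the probability measure*
$$
d\Pi_\rho\ \propto\ \exp\{\langle\mu,g\rangle-|\mu|^2/2+\rho\}\,d\varpi
$$
*satisfies $\Pi_\rho(|\mu|^2/16+D>9x)\le e^{-x}$.*

The dimension of $\Theta_S$ plays no role. In our application $\Theta_S$ contains all plausible values of the second canonical subspace.

### 3.1. Tests from projection estimators

Let $t_S=\sqrt{D_S}+\sqrt{2(D_S+x)}$, so that $t_S^2\le6D_S+4x$. Define $\phi=1$ if $|K_Sg|>t_S$ for some $S$, and $\phi=0$ otherwise. Since $\mathbb E_0|K_Sg|\le\sqrt{D_S}$, Gaussian concentration gives
$$
\mathbb E_0\phi\le\sum_Se^{-D_S-x}\le e^{-x}. \tag{6}
$$
On $\Theta_S$, condition (i) gives $|K_S\mu|^2\ge3|\mu|^2/4$. Under $\mathbb P_\mu$, the component of $K_Sg$ in the direction of $K_S\mu$ is $N(|K_S\mu|,1)$. Using $(a-t)_+^2\ge a^2/2-t^2$, we obtain
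$$
\mathbb E_\mu(1-\phi)\le e^{-(|K_S\mu|-t_S)_+^2/2}\le\exp\{-3|\mu|^2/16+3D_S+2x\}. \tag{7}
$$

### 3.2. Proof of Theorem 2

Write $\ell=\langle\mu,g\rangle-|\mu|^2/2$ and $\Theta_*=\{|\mu|^2\le x\}$. By (ii), $\varpi(\Theta_*)>0$. As $e^\ell=d\mathbb P_\mu/d\mathbb P_0$, Fubini's theorem, (7) and (ii) give
$$
\mathbb E_0\Big[(1-\phi)\int e^{\ell+|\mu|^2/8+D}\,d\varpi\Big]\le e^{2x}\int e^{4D-|\mu|^2/16}\,d\varpi\le e^{3x}\varpi(\Theta_*).
$$
By (6) and Markov's inequality, the inner integral is at most $e^{4x}\varpi(\Theta_*)$ with probability at least $1-2e^{-x}$.

Let $\bar\mu$ be the $\varpi$-average of $\mu$ over $\Theta_*$. Then $|\bar\mu|^2\le x$, so $\langle\bar\mu,g\rangle\ge-\sqrt2\,x$ with probability at least $1-e^{-x}$. In that case Jensen's inequality gives, for every admissible $\rho$,
$$
\int e^{\ell+\rho}\,d\varpi\ge\varpi(\Theta_*)e^{-(\sqrt2+25/16)x}\ge\varpi(\Theta_*)e^{-3x}.
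$$
On the intersection of the two events, $\int e^{|\mu|^2/16+D}\,d\Pi_\rho\le e^{8x}$. Markov's inequality completes the proof. ∎

## 4. Remaining proofs

### 4.1. Proof of Proposition 1

We use two facts on Wishart matrices [15, Theorems 3.2.10 and 3.2.11]. Let $\Xi^{-1}$ be a $q\times q$ Wishart matrix with $\nu\ge q$ degrees of freedom and scale $\Psi^{-1}$, and let $A$ be $q\times r$ of rank $r$. Then $(A^T\Xi A)^{-1}$ is Wishart with $\nu-q+r$ degrees of freedom and scale $(A^T\Psi A)^{-1}$. Moreover, it is independent of the parameters of the conditional law of $X\sim N(0,\Xi)$ given $A^TX$.

Given $(A,B)$, both $\Gamma_{11}$ and $A^T\tilde\Sigma_xA$ therefore have law $IW_r(A^TA)$ and are independent of these conditional parameters. Hence $\Sigma_x$ has the law of $\tilde\Sigma_x$, and similarly for $\Sigma_y$.

With $\varphi_\Xi$ the $N(0,\Xi)$ density, the density of one observation is
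$$
\varphi_\Gamma(A^Tx,B^Ty)\,\frac{\varphi_{\tilde\Sigma_x}(x)}{\varphi_{A^T\tilde\Sigma_xA}(A^Tx)}\,\frac{\varphi_{\tilde\Sigma_y}(y)}{\varphi_{B^T\tilde\Sigma_yB}(B^Ty)}.
$$
The marginal likelihood of a sample $\mathbf Z$ under $IW_q(\Psi)$ is $w(\mathbf Z;\Psi)$ times a constant depending only on $n$ and $q$. By the independence just stated, the product over the sample of the second factor integrates to a constant times $w(\mathbf X;I)/w(\mathbf XA;A^TA)$. The third factor is treated in the same way. Since $w(\mathbf X;I)w(\mathbf Y;I)$ does not depend on $(A,B)$, this proves (5).

Only the first factor involves $\Gamma$. By conjugacy, $\Gamma^{-1}$ is a posteriori Wishart with $n+2r$ degrees of freedom, and the first fact gives the last assertion. ∎

### 4.2. Inequalities for the sample covariance matrix

From now on $\Sigma_0\in\mathcal F$ is fixed. The constants $c,C$ and those implicit in $O(\cdot)$ and $\asymp$ depend only on $M$ and $b$. Put
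$$
D_u=D_x(s_u),\qquad \bar D_u=D_u+rs_u\log\kappa=n\lambda^2\varepsilon_u^2,
$$
and define $D_v,\bar D_v$ likewise. Let $\bar D=\bar D_u+\bar D_v$ and $\tau^2=\bar D/(n\lambda^2)$. By hypothesis $\tau$ may be taken smaller than any constant depending on $M$ and $b$. In particular we assume $\tau\le1/4$ and $\bar D\le c_0n$, and then $n\ge16$. Note that $r^2\le rs_u\le D_u$ and
$$
\sum_{S\ne\emptyset}e^{-D_x(\#S)}\le\sum_{k\ge1}e^{-rk}\le1. \tag{8}
$$

Fix $S_0\supset S(U_0)$ and $S_0'\supset S(V_0)$ of cardinalities $s_u$ and $s_v$. Write $D(A)=D_x(\#S(A))$ and $D(B)=D_y(\#S(B))$. Let $\mathcal A$ be the set of $A$ with singular values in $[1/2,2]$ and $D(A)\le c_0n$, and define $\mathcal B$ likewise. The prior is carried by $\mathcal A\times\mathcal B$.

Let $\hat\Sigma=[\mathbf X,\mathbf Y]^T[\mathbf X,\mathbf Y]/n$. For a subspace $\mathcal V\subset\mathbb R^{p+m}$ put $\eta(\mathcal V)=|F^T\hat\Sigma F-I|$, where the columns of $F$ form any $\Sigma_0$-orthonormal basis of $\mathcal V$. Bounds of the following type also appear in [6].

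**Lemma 1.** *Let $\mathcal W$ be a subspace of dimension $k$, let $q\ge1$ and $x>0$, and suppose $t=11kq+x\le n$. With probability at least $1-e^{-x}$, every subspace $\mathcal V\subset\mathcal W$ of dimension at most $q$ satisfies $\eta(\mathcal V)\le8\sqrt{t/n}$.*

*Proof.* In a $\Sigma_0$-orthonormal basis of $\mathcal W$, the form $\hat\Sigma$ becomes the sample covariance $\hat W$ of $n$ standard Gaussian vectors in $\mathbb R^k$. Every $\eta(\mathcal V)$ is bounded by the supremum of $\langle E,\hat W-I\rangle$ over matrices $E$ with $|E|=1$ and rank at most $q$.

This set contains a $1/4$-net with at most $36^{(2k+1)q}\le e^{11kq}$ elements [2, Lemma 3.1]. A difference of two of its members is a sum of two orthogonal matrices, in the sense of $\langle\cdot,\cdot\rangle$, each of rank at most $q$. So the supremum is at most twice the maximum over the net.

For fixed $E$, the variable $n\langle E,\hat W-I\rangle$ has the form $\sum_ja_j(\chi_j^2-n)$, with independent chi-square variables on $n$ degrees of freedom and $\sum a_j^2\le1$. Its log-Laplace transform is at most $nu^2/(1-2u)$ for $0<u<1/2$. It therefore exceeds $2\sqrt{nt}+2t$ with probability at most $e^{-t}$. A union bound gives the result. ∎

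Let $\mathcal V_{A,B}=\operatorname{ran}[A,U_0]\times\operatorname{ran}[B,V_0]$. Set $C_1=2880$, $c_0=1/(36C_1)$ and $b_0=3C_1+2$. For each pair of supports $S,S'$ allowed by the prior, apply Lemma 1 to $\mathbb R^{S\cup S_0}\times\mathbb R^{S'\cup S_0'}$ with $q=4r$ and $x=D_x(\#S)+D_y(\#S')+D_u+D_v$. Then $t\le45x\le n$. Apply it also to $\mathbb R^S\times\{0\}$ with $q=r$ and $x=D_x(\#S)+D_u$.

By (8), there is an event $\mathcal E$ of probability at least $1-2e^{-D_u}$ on which, for all $(A,B)\in\mathcal A\times\mathcal B$,
$$
n\eta(\mathcal V_{A,B})^2\le C_1\{D(A)+D(B)+D_u+D_v\}\le n/9, \tag{9}
$$
$$
n\eta(\operatorname{ran}A\times\{0\})^2\le C_1\{D(A)+D_u\}. \tag{10}
$$

### 4.3. The marginal likelihood as a mutual information

For $\|R\|<1$ let $\psi(R)=-\frac12\log\det(I-RR^T)=\psi(R^T)$. This is the mutual information between two jointly Gaussian standard vectors with cross-covariance $R$. If $\|J\|\le1$ and $E=R(I-JJ^T)R^T$, then
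$$
\psi(R)-\psi(RJ)=\frac12\int_0^1\operatorname{tr}\{(I-RR^T+tE)^{-1}E\}\,dt. \tag{11}
$$
Let $\mathcal I(A,B)$ and $\hat{\mathcal I}(A,B)$ be the mutual information between $A^TX$ and $B^TY$ when $(X,Y)$ has law $N(0,\Sigma_0)$ and $N(0,\hat\Sigma)$, respectively.

Let the columns of $A_0$ be an orthonormal basis of $\operatorname{ran}U_0$. Put $\delta(A)=|(I-A_0A_0^T)A|$, and define $\delta(B)$ likewise. We also use
$$
\bar U=\Sigma_{0x}^{1/2}U_0,\qquad P_\perp=I-\bar U\bar U^T,\qquad \bar A=\Sigma_{0x}^{1/2}A(A^T\Sigma_{0x}A)^{-1/2}.
$$
Both $\bar U$ and $\bar A$ have orthonormal columns. Since $|P_\perp\Sigma_{0x}^{1/2}A|=\min_H|\Sigma_{0x}^{1/2}(A-A_0H)|$, for $A\in\mathcal A$ we have
$$
|P_\perp\bar A|\asymp|P_\perp\Sigma_{0x}^{1/2}A|\asymp\delta(A). \tag{12}
$$

**Lemma 2.** *On $\mathcal E$, the expression (5) is proportional to $\exp\{n\hat{\mathcal I}(A,B)+O(r^2)\}$ on $\mathcal A\times\mathcal B$. Moreover, with $\delta^2=\delta(A)^2+\delta(B)^2$ and $\eta=\eta(\mathcal V_{A,B})$,*
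$$
-C\kappa^2\lambda^2\delta^2-\eta^2\le\hat{\mathcal I}(A,B)-\hat{\mathcal I}(U_0,V_0)\le-c\lambda^2\delta^2+3\eta^2. \tag{13}
$$

*Proof.* The eigenvalues of $\Sigma_0$ lie in $[M^{-2},2M]$. By (9), for each of the three pairs $(\mathbf Z,\Psi)$ in (5), the eigenvalues of $\Psi$ and $\mathbf Z^T\mathbf Z/n$ are bounded above and below by positive constants. Up to a term depending only on $n$ and $r$, it follows that
$$
\log w(\mathbf Z;\Psi)=-\tfrac n2\log\det(\mathbf Z^T\mathbf Z/n)+O(r^2).
$$
This gives the first claim.

Choose bases of the two factors of $\mathcal V_{A,B}$, and let $X'$ and $Y'$ be the corresponding linear functions of $X$ and $Y$. For a covariance matrix $\Xi$ of $(X',Y')$, let $f_{A,B}(\Xi)\ge0$ be the mutual information of $X'$ and $Y'$ minus that of $A^TX$ and $B^TY$.

Up to a constant, $2f_{A,B}(\Xi)+\log\det\Xi$ is the sum of the log-determinants of
$$
\operatorname{Cov}(X'\mid A^TX),\qquad \operatorname{Cov}(Y'\mid B^TY),\qquad \operatorname{Cov}\big((A^TX,B^TY)\big).
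$$
Schur complements are matrix concave, so this sum is concave in $\Xi$. Let $E$ be symmetric with $|E|\le1/2$. Apply midpoint concavity to $\Xi^{1/2}(I\pm E)\Xi^{1/2}$ and discard one nonnegative value of $f_{A,B}$. This gives
$$
f_{A,B}\big(\Xi^{1/2}(I+E)\Xi^{1/2}\big)\le2f_{A,B}(\Xi)-\tfrac12\log\det(I-E^2)\le2f_{A,B}(\Xi)+|E|^2.
$$

Let $\Xi_0$ and $\hat\Xi$ be the true and sample covariances of $(X',Y')$. Passing from $\Xi_0$ to $\hat\Xi$ corresponds to $|E|=\eta\le1/3$, and the reverse passage to $|E|\le3\eta/2$. The true mutual information of $X'$ and $Y'$ is $\psi(\Lambda_0)$. With $d=f_{A,B}(\Xi_0)=\psi(\Lambda_0)-\mathcal I(A,B)$, we get
$$
d/2-2\eta^2\le f_{A,B}(\hat\Xi)\le2d+\eta^2 .
$$
The same argument on the same space gives $0\le f_{U_0,V_0}(\hat\Xi)\le\eta^2$. The middle term of (13) equals $f_{U_0,V_0}(\hat\Xi)-f_{A,B}(\hat\Xi)$, so it remains to show that $c\lambda^2\delta^2\le d\le C\kappa^2\lambda^2\delta^2$.

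Let $J_x=\bar U^T\bar A$, and define $J_y$ likewise. Then $\mathcal I(A,B)=\psi(J_y^T\Lambda_0J_x)$, and $\operatorname{tr}(I-J_xJ_x^T)\asymp\delta(A)^2$ by (12). When $\|R\|\le1-1/M$, the inverse in (11) lies between $I$ and $MI$. Therefore
$$
c\lambda^2\delta(B)^2\le\psi(\Lambda_0)-\psi(\Lambda_0J_y)\le C\kappa^2\lambda^2\delta(B)^2,
$$
$$
0\le\psi(J_y^T\Lambda_0)-\psi(J_y^T\Lambda_0J_x)\le C\kappa^2\lambda^2\delta(A)^2 .
$$
Adding these gives the upper bound for $d$ and also $d\ge c\lambda^2\delta(B)^2$. By symmetry, $d\ge c\lambda^2\delta(A)^2$. ∎

### 4.4. A prior mass inequality

Let $\epsilon=\sqrt{D_u/n}/(\kappa\lambda)$ and
$$
\mathcal A_*=\{A\in\mathcal A:\ S(A)=S_0,\ \delta(A)\le\epsilon\}.
$$
Define $\mathcal B_*$ analogously. The next lemma holds also for $\pi_y$.

**Lemma 3.** *We have $\pi_x(\mathcal A_*)>0$. For every $\alpha>0$ there is $C'=C'(\alpha,b)$ such that*
$$
\int\exp\{(b-1)D(A)-\alpha n\lambda^2\delta(A)^2\}\,\pi_x(dA)\le e^{C'\bar D_u}\,\pi_x(\mathcal A_*).
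$$

*Proof.* Write $s=s_u$, $\zeta=\epsilon/\sqrt s$ and $h(a)=(1+|a|/\zeta)^{-r}$ for $a\in\mathbb R^r$. Note that $n^{-1/2}\le\zeta\le\epsilon\le1/4$. With $v_r$ the volume of the unit ball, $\gamma$ has density $|z|^{-r}/(rv_r\log2n)$ on $\{1/n\le|z|\le2\}$.

*One row.* Let $|a|\le5/4$. The ball of radius $\zeta$ about $a$ contains a ball of radius $\zeta/4$ on which $\zeta/4\le|z|\le|a|+\zeta$. Thus
$$
\gamma(|z-a|\le\zeta)\ge4^{-r}h(a)/(r\log2n). \tag{14}
$$
If $\gamma'$ is either $\gamma$ or the point mass at zero, then for every $a$,
$$
\int h(z-a)^2\,\gamma'(dz)\le8^rh(a). \tag{15}
$$
This is immediate for $|a|\le\zeta$. For $|a|>\zeta$, the region $|z|\le|a|/2$ contributes at most $2^rh(a)$. On its complement the density is at most $(2/|a|)^r/v_r$. Since $\int h(z)^2dz\le v_r\zeta^r$, the complement contributes at most $(2\zeta/|a|)^r\le4^rh(a)$.

Denote the rows of $A$ and $A_0$ by $a_i$ and $a_{0i}$, and let $h_0=\prod_{i\in S_0}h(a_{0i})$. Let $\mathcal H$ be the set of $r\times r$ matrices with singular values in $[1/4,4]$. For $H\in\mathcal H$, the ratio $h(H^Ta_{0i})/h(a_{0i})$ lies in $[4^{-r},4^r]$. Let $v$ be the volume of a Euclidean ball of radius $\epsilon$ in $\mathbb R^{r\times r}$.

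*Upper bound.* For matrices $F_1,F_2$ with $r$ orthonormal columns, the inequality $1-\cos\theta\le\sin^2\theta$ for their principal angles gives
$$
\min_{O^TO=I}|F_1-F_2O|^2\le2\,|(I-F_2F_2^T)F_1|^2. \tag{16}
$$
Apply this to $A(A^TA)^{-1/2}$ and $A_0$. It shows that for each $A\in\mathcal A$ there is $H_1$, with singular values in $[1/2,2]$, such that $|A-A_0H_1|\le6\delta(A)$.

Every $H$ with $|H-H_1|\le\epsilon$ lies in $\mathcal H$. By the arithmetic–geometric mean and Cauchy–Schwarz inequalities, it also satisfies
$$
\prod_{i\in S_0}h(a_i-H^Ta_{0i})^2\ge\Big(1+\frac{|A-A_0H|}{\epsilon}\Big)^{-2rs}\ge6^{-2rs}\Big(1+\frac{\delta(A)}\epsilon\Big)^{-2rs}.
$$
Integrate over these $H$, enlarge the domain of integration to $\mathcal H$, and then integrate in $A$ using (15). For every $S$ we obtain
$$
v\int_{\mathcal A}(1+\delta(A)/\epsilon)^{-2rs}\,\gamma_S(dA)\le6^{2rs}32^{rs}h_0\operatorname{vol}(\mathcal H). \tag{17}
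$$

*Lower bound.* Let $\mathcal H_*=\{H:\|H-I\|\le1/4\}$. Suppose $H\in\mathcal H_*$, $S(A)=S_0$ and $|a_i-H^Ta_{0i}|\le\zeta$ for all $i\in S_0$. Then $|A-A_0H|\le\epsilon$, so $A\in\mathcal A_*$ and $|A_0^TA-H|\le\epsilon$. For a given $A$, the set of such $H$ thus has volume at most $v$. Fubini's theorem and (14) give
$$
v\,\gamma_{S_0}(\mathcal A_*)\ge16^{-rs}(r\log2n)^{-s}h_0\operatorname{vol}(\mathcal H_*). \tag{18}
$$

Now $\operatorname{vol}(\mathcal H)\le16^{r^2}\operatorname{vol}(\mathcal H_*)$ and $s\log(r\log2n)\le D_u$. Combining (3), (8), (17) and (18), we find
$$
\int e^{(b-1)D(A)}(1+\delta(A)/\epsilon)^{-2rs}\,\pi_x(dA)\le e^{CD_u}\pi_x(\mathcal A_*).
$$
The lemma follows, because
$$
2rs\log\Big(1+\frac{\delta(A)}\epsilon\Big)\le2rs\log\kappa+2\sqrt{nD_u}\,\lambda\,\delta(A)\le2rs\log\kappa+\frac{D_u}\alpha+\alpha n\lambda^2\delta(A)^2 .
$$
∎

We can now localize the posterior at the joint rate. For a constant $C_2\ge1$ let
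$$
\mathcal A_1=\{A\in\mathcal A:\ D(A)\le C_2\bar D,\ n\lambda^2\delta(A)^2\le C_2\bar D\},
$$
and define $\mathcal B_1$ likewise. These sets contain $\mathcal A_*$ and $\mathcal B_*$.

**Proposition 2.** *There is $C_2=C_2(M,b)$ such that, on $\mathcal E$, the posterior probability of $\mathcal A_1\times\mathcal B_1$ is at least $1-e^{-\bar D}$.*

*Proof.* By Lemma 2 and (9), a constant multiple of (5) is at least $e^{-C\bar D}$ on $\mathcal A_*\times\mathcal B_*$. For some $\alpha=\alpha(M)>0$, the same multiple is everywhere at most
$$
\exp\big[C\bar D+3C_1\{D(A)+D(B)\}-2\alpha n\lambda^2\{\delta(A)^2+\delta(B)^2\}\big].
$$
Since $b-1\ge3C_1+1$, Lemma 3 applied to both factors shows that the posterior mean of
$$
\exp\big[D(A)+D(B)+\alpha n\lambda^2\{\delta(A)^2+\delta(B)^2\}\big]
$$
is at most $e^{C\bar D}$. Now apply Markov's inequality. ∎

### 4.5. Reduction to a Gaussian shift

Let $\mathbf W=\mathbf X\Sigma_{0x}^{-1/2}$ and $Z=\mathbf XU_0=\mathbf W\bar U$. Put $Q=Z(Z^TZ)^{-1/2}$ and $P=QQ^T$. By (1), $\mathbf WP_\perp$ is independent of $(Z,\mathbf Y)$. Define
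$$
\mathcal G=\sigma(Z,\mathbf Y,P\mathbf WP_\perp),\qquad g=(I-P)\mathbf W=(I-P)\mathbf WP_\perp .
$$
Given $(Z,\mathbf Y)$, the matrices $P\mathbf WP_\perp$ and $g$ are projections of a standard Gaussian matrix onto orthogonal subspaces. Hence, given $\mathcal G$, the matrix $g$ is standard Gaussian in
$$
\mathbb H=\{F\in\mathbb R^{n\times p}:F=(I-P)FP_\perp\}.
$$

Let $Q_B=\mathbf YB(B^T\mathbf Y^T\mathbf YB)^{-1/2}$, and set
$$
R=Q_B^TQ,\qquad T=Q^T\mathbf XA,\qquad \Delta=P_\perp\Sigma_{0x}^{1/2}AT^{-1},
$$
$$
\mu=\mu(A,B)=n(I-P)Q_B(I-RR^T)^{-1}R\Delta^T\in\mathbb H. \tag{19}
$$
Let $K_S$ be the orthogonal projection of $\mathbb H$ onto the matrices whose columns lie in $\operatorname{ran}((I-P)\mathbf YV_0)$ and whose rows lie in $P_\perp\Sigma_{0x}^{1/2}\mathbb R^S$. Its rank is at most $r\,\#S\le D_x(\#S)$. Since $P\mathbf W=Z\bar U^T+P\mathbf WP_\perp$, the objects $R$, $T$, $\Delta$, $\mu$ and $K_S$ are all $\mathcal G$-measurable.

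**Lemma 4.** *On $\mathcal E$, the following hold for all $(A,B)\in\mathcal A_1\times\mathcal B_1$.*

*(a) $T$ is invertible, $\|R\|\le1-1/(2M)$, and $cn\lambda^2\delta(A)^2\le|\mu|^2\le Cn\kappa^2\lambda^2\delta(A)^2$.*

*(b) $|K_{S(A)}\mu-\mu|\le|\mu|/2$.*

*(c) $\big|n\hat{\mathcal I}(A,B)-n\hat{\mathcal I}(U_0,B)-\langle\mu,g\rangle+|\mu|^2/2\big|\le|\mu|^2/16$.*

*Proof.* Here $\delta(A),\delta(B)\le C\tau$ and $\eta=\eta(\mathcal V_{A,B})\le C\tau\lambda$. We repeatedly use that, for $z,z'\in\mathcal V_{A,B}$,
$$
|z^T(\hat\Sigma-\Sigma_0)z'|\le\eta\,|\Sigma_0^{1/2}z|\,|\Sigma_0^{1/2}z'|. \tag{20}
$$

(a) By (20), the singular values of $R$ are within $C\eta$ of those of $J_y^T\Lambda_0$. The singular values of $J_y$ lie in $[1-C\tau^2,1]$. So for small $\tau$, those of $R$ lie between $\lambda/2$ and $\min\{2\kappa\lambda,1-1/(2M)\}$.

Approximate a vector $a\in\operatorname{ran}A$ by its $\Sigma_{0x}$-orthogonal projection on $\operatorname{ran}U_0$. Then (12) and (20) give $|(I-P)\mathbf Xa|\le C\tau|\mathbf Xa|$. The singular values of $T$ are therefore of order $\sqrt n$, and $\sqrt n\,|\Delta|\asymp\delta(A)$. Since $Q_B^T(I-P)Q_B=I-RR^T$,
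$$
|\mu|=n\,|(I-RR^T)^{-1/2}R\Delta^T|. \tag{21}
$$
This proves (a) and also gives $n\lambda|\Delta|\le2|\mu|$.

(b) Let $P'$ be the orthogonal projection on $\operatorname{ran}(\mathbf YV_0)$. The approximation argument in (a), applied to $B$, gives $\|(I-P')Q_B\|\le C\tau$. Replacing the factor $Q_B$ in (19) by $P'Q_B$ produces a matrix in the range of $K_{S(A)}$. Hence, by (21),
$$
|K_{S(A)}\mu-\mu|\le C\tau n\,|(I-RR^T)^{-1}R\Delta^T|\le C\tau|\mu|,
$$
which is at most $|\mu|/2$ for small $\tau$.

(c) Put $N=g\Delta$ and $\xi=Q_B^TN$. Then $\mathbf XAT^{-1}=Q+N$ and $Q^TN=0$. With $J=(I+N^TN)^{-1/2}$, the columns of $(Q+N)J$ form an orthonormal basis of $\operatorname{ran}(\mathbf XA)$. Thus
$$
\hat{\mathcal I}(A,B)=\psi\big((R+\xi)J\big),\qquad \hat{\mathcal I}(U_0,B)=\psi(R).
$$

For $z\in\mathbb R^r$, the vector $a=\Sigma_{0x}^{-1/2}\Delta z$ belongs to $\operatorname{ran}[A,U_0]$, and $Nz=(I-P)\mathbf Xa$. Under $\Sigma_0$, the linear form $a^TX$ has variance $|\Delta z|^2$ and is uncorrelated with $U_0^TX$ and with $Y$. So (20) gives
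$$
|\mathbf Xa|^2=(1+O(\eta))\,n|\Delta z|^2,\qquad |Q^T\mathbf Xa|+|Q_B^T\mathbf Xa|\le C\eta\sqrt n\,|\Delta z| .
$$
Consequently
$$
(1-C\tau)n\Delta^T\Delta\preceq N^TN\preceq(1+C\tau)n\Delta^T\Delta,\qquad |\xi|\le C\tau\lambda\sqrt n\,|\Delta|. \tag{22}
$$
In particular $|N|\le C\tau$, $|\xi|\le C\tau\lambda$ and $n|\xi|^2\le C\tau^2|\mu|^2$.

The gradient of $\psi$ at $R$ is $(I-RR^T)^{-1}R$. On $\{\|R\|\le1-1/(4M)\}$ it is Lipschitz for $|\cdot|$, with a constant depending only on $M$. Since $g=(I-P)g$, Taylor's formula gives
$$
n\psi(R+\xi)-n\psi(R)=n\langle(I-RR^T)^{-1}R,\,Q_B^Tg\Delta\rangle+O(n|\xi|^2)=\langle\mu,g\rangle+O(\tau^2|\mu|^2). \tag{23}
$$

Next apply (11) to $R+\xi$ and $J$. The matrix inverted there differs from $I-RR^T\succeq I/(2M)$ by $O(\tau)$ in operator norm. By (22), the matrix $I-J^2=N^TN(I+N^TN)^{-1}$ lies between $(1-C\tau)n\Delta^T\Delta$ and $(1+C\tau)n\Delta^T\Delta$. Therefore
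$$
n\psi(R+\xi)-n\psi\big((R+\xi)J\big)=\tfrac12(1+O(\tau))\,n^2\big|(I-RR^T)^{-1/2}(R+\xi)\Delta^T\big|^2 .
$$
Also $n|(I-RR^T)^{-1/2}\xi\Delta^T|\le C\tau n\lambda|\Delta|\le C\tau|\mu|$. By (21), the right-hand side is thus $\frac12(1+O(\tau))|\mu|^2$. Subtracting this from (23) proves (c) for small $\tau$. ∎

### 4.6. Proof of Theorem 1

The prior and the hypotheses are symmetric in $X$ and $Y$, so it suffices to treat $U$.

Parts (a) and (b) of Lemma 4 involve only $\mathcal G$-measurable quantities. They therefore hold on a $\mathcal G$-measurable event containing $\mathcal E$. On that event we apply Theorem 2 conditionally on $\mathcal G$. Take $\Theta=\mathcal A_1\times\mathcal B_1$, partitioned according to $S(A)$, with $D_S=D_x(\#S)$ and
$$
\varpi(dA,dB)=1_{\mathcal A_1}(A)\,\pi_x(dA)\,\nu(dB).
$$
Here $\nu$ is the probability measure on $\mathcal B_1$ proportional to $e^{n\hat{\mathcal I}(U_0,B)}\pi_y(dB)$. It is $\mathcal G$-measurable, and it is well defined by the bound on $\|R\|$.

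Condition (i) is Lemma 4(b). By Lemmas 4(a) and 3, and since $b\ge5$,
$$
\int e^{4D-|\mu|^2/16}\,d\varpi\le\int e^{4D(A)-cn\lambda^2\delta(A)^2}\,\pi_x(dA)\le e^{C\bar D_u}\,\varpi(\mathcal A_*\times\mathcal B_1).
$$
On $\mathcal A_*\times\mathcal B_1$ we have $|\mu|^2\le CD_u$. So condition (ii) holds with $x=C_3\bar D_u$ for a large enough $C_3=C_3(M,b)\ge1$.

On $\mathcal E$, Lemmas 2 and 4(c) show that the posterior of $(A,B)$, conditioned on $\Theta$, equals $\Pi_\rho$ for some $\rho$ with $|\rho|\le|\mu|^2/16+Cr^2$. We may take $C_3$ so large that $Cr^2\le x$. Theorem 2, Lemma 4(a) and Proposition 2 now imply that, on a subset of $\mathcal E$ of probability at least $1-5e^{-D_u}$,
$$
\Pi\big(n\lambda^2\delta(A)^2+D(A)>C\bar D_u\mid\mathbf X,\mathbf Y\big)\le2e^{-D_u}. \tag{24}
$$

It remains to control the normalization in (4). Fix $(A,B)$ with $n\lambda^2\delta(A)^2+D(A)\le C\bar D_u$, and put
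$$
G=A^T\Sigma_{0x}A,\qquad G_n=A^T(I+\mathbf X^T\mathbf X)A,\qquad \Omega=G^{1/2}\Gamma_{11}^{-1}G^{1/2}.
$$
By the polar decomposition, $\Sigma_{0x}^{1/2}U=\bar A\,\Omega^{1/2}O$ for an orthogonal $O$. Hence (16) and (12) give
$$
L(U,U_0)^{1/2}\le|\Omega^{1/2}-I|+\sqrt2\,|P_\perp\bar A|\le|\Omega-I|+C\varepsilon_u. \tag{25}
$$

By Proposition 1, the conditional posterior law of $\Omega$ is that of $F\hat WF$. Here $\hat W$ is the sample covariance of $n+r$ standard Gaussian vectors in $\mathbb R^r$, and $F$ is the positive square root of $(n+r)G^{1/2}G_n^{-1}G^{1/2}$. By (10),
$$
|F^{-2}-I|\le\eta(\operatorname{ran}A\times\{0\})+Cr^{3/2}/n\le C\sqrt{\bar D_u/n}.
$$
The right-hand side is at most $1/2$ for small $\tau$, so $|F^2-I|\le C\sqrt{\bar D_u/n}$ as well. Lemma 1, with sample size $n+r$, $k=q=r$ and $x=D_u$, gives $|\hat W-I|\le C\sqrt{D_u/n}$ with probability at least $1-e^{-D_u}$. In that case
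$$
|\Omega-I|\le C\sqrt{\bar D_u/n}\le C\varepsilon_u .
$$
Together with (24) and (25), this bounds the expected posterior probability of $\{L(U,U_0)>C\varepsilon_u^2\}$ by $(5+2+1)e^{-D_u}$, uniformly over $\mathcal F$. ∎
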